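\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Spin and chirality resolve the replica symmetry breaking hierarchy
of the weakly anisotropic Heisenberg spin glass in magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The replica symmetry breaking (RSB) of the three-dimensional nearest-neighbor
Heisenberg spin glass with random anisotropy in a uniform field is studied
analytically. At every positive temperature, in every nonzero field and for
arbitrarily weak anisotropy, we prove that each level of RSB present in the
bond overlap is present in both the chiral and the spin overlaps, and that the
three overlaps become nontrivial together. A two-peak chiral-overlap
distribution, as reported from simulations, then forces exactly one step of
RSB in the bond overlap, and its lower peak cannot lie at zero. The results
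hold in the equilibrium states obeying the Ghirlanda-Guerra identities, which
the usual vanishing perturbation selects. The existence of the transition is
not proved.
\end{abstract}
\maketitle

A spin glass (SG) with random anisotropy has no global symmetry in a magnetic
field, so that its ordering, if any, is described by replica symmetry breaking
(RSB). Two questions arise. One is whether RSB occurs in three dimensions
(3D). The other is which observables detect it, and whether they see the same
pattern.

Torque measurements on Heisenberg-like materials point to an in-field
transition \cite{Petit}. The chirality scenario attributes the ordering of
these materials to the chirality, to which the spin is recoupled by the random
anisotropy \cite{Kawamura}. Imagawa and Kawamura simulated the weakly
anisotropic 3D model in a field \cite{IK,IK2}. They reported a simultaneous
onset of RSB in the chirality and the spin, and a one-step-like
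chiral-overlap distribution with a second peak near zero. Later zero-field
simulations found apparently different transition temperatures for the two
observables at weak anisotropy \cite{MMPG}, and data compatible with a single
transition at strong anisotropy \cite{BJ}.

On the theoretical side, the equivalence of different overlaps was proposed in
Ref.~\cite{PRT} and has numerical support in the Ising SG
\cite{Contucci,Chilin}. The closest rigorous results are the synchronization
theorem of Panchenko \cite{Sync} and the overlap equivalence derived by Read
for short-range systems with finitely many overlap values \cite{Read}. Both
allow one overlap to remain constant while another varies. They leave open,
for example, whether a one-step pattern in the chirality could conceal a
continuous hierarchy in the energy.

In this Letter we exclude that possibility for the Hamiltonian of
Ref.~\cite{IK}. We prove the simultaneous onset, and extend it to every level
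of the hierarchy that the bonds resolve, whether discrete or continuous. The
covariance of Gibbs states under local changes of the couplings, and its use
together with the independence of distant couplings, are taken from Aizenman
and Wehr \cite{AW} and from Newman, Read and Stein \cite{NRS}. The latter work
needs random interactions of all orders. Here only nearest-neighbor couplings
are varied.

We consider unit vectors $S_i\in\mathbb R^3$ on a periodic cubic lattice of
$N=L^3$ sites, with
\begin{equation}
{\cal H}=-\sum_{\langle ij\rangle}S_i\cdot K_{ij}S_j-H\sum_iS_{iz},
\quad K_{ij}=J_{ij}{\bf 1}+D_{ij}.
\label{ham}
\end{equation}
The $J_{ij}$ are independent and equal to $\pm J$ with equal probability. The
$D_{ij}$ are independent symmetric matrices whose six entries are independent
and uniform on $[-D,D]$. We write $P$ for the law of any finite set of
couplings, $\beta=1/T$, and $e_1,e_2,e_3$ for the unit vectors, with $e_3$
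along $z$. Since $D>0$, a real-analytic function of finitely many couplings
that vanishes $P$-almost everywhere vanishes for all symmetric matrices.

The chirality is $\chi_{i\mu}=S_{i+e_\mu}\cdot(S_i\times S_{i-e_\mu})$. The
bond variable conjugate to $K_{ij}$ is
$B_{ij}=(S_i\otimes S_j+S_j\otimes S_i)/2$. We use three local observables,
\[
\chi_i=\frac{(\chi_{i\mu})_{\mu}}{\sqrt3},\qquad z_i=S_{iz},\qquad
b_i=\frac{(B_{i,i+e_\mu})_{\mu}}{\sqrt3},
\]
each of Euclidean norm at most one. For $f=\chi,z,b$, the overlap of two spin
configurations (replicas) $\sigma^l,\sigma^{l'}$ is
\begin{equation}
q_f^{ll'}=\frac1N\sum_if_i(\sigma^l)\cdot f_i(\sigma^{l'}).
\end{equation}
The first two are the chiral and spin overlaps of Ref.~\cite{IK}. The third is
the bond overlap. We put ${\bf q}=(q_\chi,q_z,q_b)$.

To select a thermodynamic limit we add to $-\beta{\cal H}$ the term
\begin{equation}
X(\sigma)=s_N\sum_{j\ge1}2^{-j}a_jg_j(\sigma)
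+s_N^2\sum_fc_fq_f(\sigma,\sigma).
\label{pert}
\end{equation}
Here $s_N=N^{2/5}$ and $a_j,c_f\in[0,2]$. The $g_j$ are independent Gaussian
fields whose covariances run through the monomials in ${\bf q}$, the $j$-th
having degree at most $j$. This term does not change the limiting free energy
per spin. Let $\E$ refer to a subsequential limit, as $L\to\infty$, of the
joint law of the couplings, infinitely many replicas, and their overlaps. We
call the limit a {\it Parisi state} if it obeys the Ghirlanda-Guerra
identities \cite{GG}
\begin{equation}
n\,\E F\varphi({\bf q}^{1,n+1})=\E F\,\E\varphi({\bf q}^{12})
+\sum_{l=2}^n\E F\varphi({\bf q}^{1l})
\label{gg}
\end{equation}
for all bounded $\varphi$ and all bounded functions $F$ of the mutual overlaps
of $n$ replicas.

Parisi states exist at all parameter values, by the argument of
Ref.~\cite[Sec.~3.2]{Book}. Indeed, $\log Z$ is convex in each coefficient of
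(\ref{pert}), and its fluctuations are $O(\sqrt N)=o(s_N^2)$ by the
Efron-Stein and Gaussian Poincar\'e inequalities. Hence $g_j/s_N$ and the
self-overlaps concentrate, on average over coefficients in $[1,2]$; such a
control of self-overlaps is also used in Ref.~\cite{Mourrat}. Gaussian
integration by parts then gives (\ref{gg}) along a suitable sequence of
coefficients. Any limit with $X=0$ that obeys (\ref{gg}) is also a Parisi
state.

Let $R=(q_\chi+q_z+q_b)/3$, and let $\zeta$ be the law of $R^{12}$. We use
three known facts about exchangeable Gram arrays obeying (\ref{gg}).
First, $R$ is ultrametric: $R^{23}\ge\min(R^{12},R^{13})$ \cite{Ultra}.
Second, any nonnegative nondecreasing step function of $R$ has the law of the
overlap array of a Ruelle cascade \cite[Sec.~2.4]{Book}. This is a tree in
which every inner vertex has infinitely many children of positive weight.
Third, $q_f^{ll'}=L_f(R^{ll'})$ with deterministic, nondecreasing,
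3-Lipschitz functions $L_f$ \cite[Theorem 4]{Sync}. If $R(x)$, $0<x<1$, is the
quantile function of $\zeta$, the Parisi functions are $q_f(x)=L_f(R(x))$.
Their plateaus are the delta peaks of the overlap distributions.

\medskip\noindent{\bf Theorem.} {\it Let $T>0$, $D>0$ and $H\neq0$. The
following statements hold in every Parisi state, with constants that do not
depend on the state.

{\rm(i)} For every $\epsilon>0$ there is $\delta>0$ such that, for $x<x'$, the
inequality $q_b(x')-q_b(x)\ge\epsilon$ implies
\[
q_\chi(x')-q_\chi(x)\ge\delta\quad\text{and}\quad q_z(x')-q_z(x)\ge\delta .
\]

{\rm(ii)} If $q_b$ is constant on $(x_0,1)$, so are $q_\chi$ and $q_z$.

{\rm(iii)} There is $c>0$ such that $q_\chi(x)\ge c$ and $q_z(x)\ge c$ for all
$x$.

{\rm(iv)} Suppose instead that the field strengths $H_i$ are independent and
uniform on an interval about $H$, however short. Then {\rm(i)--(iii)} remain
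true, and an increment $\epsilon$ of $q_z$ also forces an increment $\delta$
of $q_\chi$.}
\medskip

By (i) and (ii), one of the three overlap distributions is nontrivial exactly
when all are, and their uppermost delta peaks have equal weights. By (i), the
bond overlap is a continuous function of the chiral overlap, and also of the
spin overlap. In particular, continuous RSB in the bonds rules out finite-step
RSB in the chirality and in the spin.

Suppose now that the two peaks seen in Ref.~\cite{IK} become delta peaks in a
Parisi state, so that $q_\chi(x)$ has a single step, at $x=m$. Then $q_b(x)$
has exactly one step, also at $m$. The function $q_z(x)$ jumps at $m$ and is
constant above it. In case (iv) it has exactly one step as well. By (iii), the
lower chiral peak lies at a strictly positive overlap.

We begin the proof with three properties of the limit. Let ${\cal F}$ be the
$\sigma$-field generated by the overlaps. Translation invariance at finite $L$
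gives, for every site $i$ and $l\ne l'$,
\begin{equation}
\E[f_i(\sigma^l)\cdot f_i(\sigma^{l'})\mid{\cal F}]=q_f^{ll'} .
\label{local}
\end{equation}

For a finite set $\Lambda$ of sites and arbitrary symmetric couplings $\kappa$
on the bonds touching it, let $U_\kappa$ be the sum of the terms of
$-\beta{\cal H}$ that involve spins in $\Lambda$. The second property is the
Gibbs property. Given $K$, ${\cal F}$, the other replicas and the spins of
$\sigma^l$ outside $\Lambda$, the spins of $\sigma^l$ in $\Lambda$ have
density proportional to $e^{U_K}$.

To see this, let $\sigma'$ be obtained from $\sigma$ by drawing the spins in
$\Lambda$ uniformly, and put $\xi=X(\sigma')-X(\sigma)$. Overlaps change by
$O(1/N)$. The mean of $\xi$, its variance and its covariances with $X$ are
therefore $O(s_N^2/N)$. Two Gaussian integrations by parts show that the
disorder and thermal average of $\xi^2$ tends to zero. The joint law of
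$(\sigma,\sigma')$, weighted by $e^{U_K(\sigma')}\min(1,e^\xi)$, is symmetric.
Its limit is thus symmetric with the weight $e^{U_K(\sigma')}$, which is the
claim.

The third property is covariance. Let $K^\kappa$ be $K$ with the couplings on
a finite set ${\cal C}$ of bonds replaced by $\kappa$, and let
$W_\kappa=\exp(U_{K^\kappa}-U_K)$. For bounded $F$ depending on the couplings
and on $n$ replicas with their overlaps, and for almost every $\kappa$,
\begin{equation}
\E[F\mid K_{\cal C}=\kappa]
=\E\Big[F(K^\kappa,\cdot)\prod_{l\le n}
\frac{W_\kappa(\sigma^l)}{\langle W_\kappa\rangle}\Big].
\label{cov}
\end{equation}
Here $\langle W_\kappa\rangle$ is the limit of the empirical mean over
replicas. At finite $L$, Eq.~(\ref{cov}) is an identity for Gibbs averages. It
passes to the limit because $W_\kappa$ is bounded above and below, and an
average over $M$ further replicas approximates its Gibbs average to within
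$O(M^{-1/2})$, uniformly in $L$.

By the Aldous-Hoover representation, the replicas are generated by
conditionally independent labels, and Gram arrays involve no further
randomness \cite[Secs.~1.4, 1.5]{Book}. Equation (\ref{cov}) says that
changing the couplings reweights each label by
$W_\kappa/\langle W_\kappa\rangle$.

Next we attach a free energy to each level of the hierarchy. For an interval
$I$ with $\zeta(I)>0$, the {\it cell} $A=\{l\ge2:R^{1l}\in I\}$ has positive
frequency almost surely. We treat a cell in one of two ways. An
{\it undivided} cell is a single block, and we set $k=1$. Alternatively, if
$t\ge\sup I$ and $\zeta((t,1])>0$, we may {\it divide} the cell into the
classes of the equivalence relation $R^{ll'}>t$. The cascade structure then
gives infinitely many blocks, and we choose any integer $k\ge1$.

Each block $\alpha$ has a frequency $w_\alpha>0$ and a limiting empirical
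measure $\mu_\alpha$ of spin configurations. The measure $\mu_\alpha$ is a
Gibbs state for $K$. Indeed, the deviations of a local observable from its
conditional mean in the Gibbs property are orthogonal for different replicas,
even after multiplication by ${\cal F}$-measurable indicators. Their average
over a block therefore vanishes.

For a continuous function $U$ of the spins in $\Lambda$ and its neighbors,
define
\begin{equation}
\Phi(U)=\frac1k\log{\cal E}_k\big((y_\alpha)_\alpha\big),\qquad
y_\alpha=w_\alpha\,\mu_\alpha(e^{U-U_K}),
\label{phi}
\end{equation}
where ${\cal E}_k$ is the $k$-th elementary symmetric polynomial. Write
$\Phi'(U;f)$ for the derivative in the direction $f$, taken componentwise.
Then
\begin{equation}
\Phi'(U_K;f)=\rho(f),\qquad \rho=\sum_\alpha p_\alpha\mu_\alpha ,
\end{equation}
where $kp_\alpha$ is the probability that $\alpha$ is included when $k$
distinct blocks are drawn with probability proportional to the product of
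their weights. Thus $p_\alpha$ is ${\cal F}$-measurable,
$0\le p_\alpha\le1/k$, and $\sum p_\alpha=1$. For large $k$, $\rho$ is spread
over many blocks.

Let $Z[U]=\int e^UdS_\Lambda$, a function of the boundary spins, with the
uniform probability measure on each sphere. The functional $\Phi$ has two
properties, both uniform in $k$.

(a) $\Phi(U+c)=\Phi(U)+c$ for constants $c$, and
$|\Phi(U)-\Phi(V)|\le\|\log Z[U]-\log Z[V]\|_\infty$.

(b) On each finite-dimensional space of functions, $\Phi$ continues
holomorphically to $\|{\rm Im}\,U\|_\infty<1$, with $|{\rm Im}\,\Phi|\le1$.

Property (a) follows from $y_\alpha=w_\alpha\mu_\alpha(Z[U]/Z[U_K])$ and the
monotonicity and homogeneity of ${\cal E}_k$. For (b), note that every
$y_\alpha$ lies in the sector $|\arg y|<1$. With $n$ blocks, differentiate
$\prod_\alpha(s+y_\alpha)$ a total of $n-k$ times in $s$ and put $s=0$. The
Gauss-Lucas theorem gives ${\cal E}_k=\binom nk\tilde y_1\cdots\tilde y_k$
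with all $\tilde y_j$ in the same sector. This proves (b) for finitely many
blocks, and Vitali's theorem extends it to infinitely many.

We call any functional satisfying (a) and (b) a {\it potential}. Up to
additive constants, every sequence of potentials has a subsequence converging
to a potential. This follows from (a) and the separability of the space of
continuous functions. By (b), derivatives converge too, locally uniformly on
finite-dimensional spaces.

For two cells we write $\Delta=\Phi_1-\Phi_2$. A change of couplings
multiplies each measure $w_\alpha\mu_\alpha$ by
$W_\kappa/\langle W_\kappa\rangle$. Hence Eq.~(\ref{cov}) gives
\begin{multline}
\E\big[|\rho_1(f)-\rho_2(f)|^2\mid K_{\cal C}=\kappa\big]\\
=\E\big[\omega_\kappa|\Delta'(U_{K^\kappa};f)|^2\big],
\label{key}
\end{multline}
where $\omega_\kappa=W_\kappa(\sigma^1)/\langle W_\kappa\rangle$ accounts for
the reference replica. The same formula holds for a single $\rho$ and $\Phi$.
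The weight $\omega_\kappa$ has mean one. For bounded $\kappa$, it is bounded
above and below by positive constants independent of $k$.

We now come to the central step, which is deterministic. Let $u=re_3$ with
$r\ge2$. Let $\Lambda_r$ consist of the lattice segment from $0$ to $u$ and
the eight sites surrounding $u$ in its horizontal plane. Let ${\cal C}_r$ be
the set of bonds touching those eight sites. The {\it probe} $\pi$ is either
$\chi_{u1}$ or $S_{uz}$.

\medskip\noindent{\bf Lemma.} {\it Let $\Delta$ be a difference of potentials
on $\Lambda_r$ with $\Delta'(U_\kappa;\pi)=0$ for all $\kappa$. Then
$\Delta'(U_\kappa;b_0)=0$ for every $\kappa$ that vanishes on ${\cal C}_r$.
Moreover, no single potential satisfies $\Phi'(U_\kappa;\pi)=0$ for all
$\kappa$.}
\medskip

We first create adjustable fields on $u$ and $u_\pm=u\pm e_1$. Put
$h_0=\beta He_3$ and $\psi(v)=\log(\sinh|v|/|v|)$, so that integrating a spin
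in a field $v$ contributes $\psi(v)$. Attach an otherwise isolated spin to a
site $i$ by the coupling $\beta\kappa=sO$, with $O$ symmetric and orthogonal.
As $s\to\infty$, uniformly in $S_i$,
\[
\psi(sOS_i+h_0)={\rm const}(s)+(Oh_0)\cdot S_i+O(1/s).
\]
A reflection $O$ can send $h_0$ to any other vector of the same length. Two
such spins therefore produce any field in the ball of radius $2|h_0|$.

Attach to each of $u,u_+,u_-$ its two neighbors in the directions $\pm e_2$,
and set all other couplings in ${\cal C}_r$ to zero. The attached spins do not
enter $\pi$. Letting $s\to\infty$ and using (a) and (b), we obtain
\begin{equation}
\Delta'(U_\kappa+h\cdot S_u+h_+\cdot S_{u_+}+h_-\cdot S_{u_-};\pi)=0
\label{fields}
\end{equation}
for all $\kappa$ vanishing on ${\cal C}_r$ and all small $h,h_\pm$. By
analyticity, Eq.~(\ref{fields}) holds for all real $h,h_\pm$.

Given a set of {\it cut} bonds, call a site $v$ {\it silent} if
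$\Delta(U_\kappa+h\cdot S_v)$ is independent of $h$ for every $\kappa$ that
vanishes on the cut bonds. We claim that $u$ is silent when ${\cal C}_r$ is
cut.

Let $\pi=\chi_{u1}$. In Eq.~(\ref{fields}) the spins at $u_\pm$ are decoupled,
with arbitrary means $m_\pm$ in the open unit ball. By (a), the direction
$\pi$ may be replaced by $S_u\cdot(m_-\times m_+)$, and the fields $h_\pm$ do
not affect $\Delta$. The vectors $m_-\times m_+$ span $\mathbb R^3$, so $u$ is
silent.

For $\pi=S_{uz}$ we use the following decomposition, valid at any site
$v\in\Lambda_r$:
\[
U_\kappa=V+S_v\cdot(h_0+Y),\qquad Y=\beta\sum_j\kappa_{vj}S_j .
\]
The sum runs over uncut bonds, and $V$ involves neither $S_v$ nor these
couplings. Integrating out $S_v$ gives, for any unit vector $n$ and fixed $h$,
\begin{equation}
\lim_{s\to\infty}\Delta\big(U_\kappa+(h+sn)\cdot S_v\big)=\Delta(V+n\cdot Y).
\label{pin}
\end{equation}
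By Eq.~(\ref{fields}), the expression under the limit does not depend on $s$
when $v=u$ and $n=e_3$. The right side does not depend on $h$. Thus $u$ is
silent in this case too.

We then show that silence propagates. If $v$ is silent, Eq.~(\ref{pin}) gives
$\Delta(U_\kappa)=\Delta(V+n\cdot Y)$ for every $n$. Define
$\phi((h_j)_j)=\Delta(V+\sum_jh_j\cdot S_j)$. Taking $n=e_1$ and $n=e_2$ shows
that $\phi$ has the same value on the first and on the second columns of any
family of symmetric matrices. The matrix
\[
\begin{pmatrix}h_1&h_2&h_3\\h_2&0&0\\h_3&0&0\end{pmatrix}
\]
takes an arbitrary first column to $(h_2,0,0)$. Repeating the operation gives
zero. Hence $\phi$ is constant.

Consequently, cutting all bonds at $v$ leaves $\Delta(U_\kappa)$ unchanged,
and it makes silent each neighbor that was joined to $v$ by an uncut bond.
Apply this successively to $re_3,(r-1)e_3,\dots,0$. At the end all bonds at
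the origin are cut and $\Delta$ has not changed. It is therefore independent
of their couplings, which proves $\Delta'(U_\kappa;b_0)=0$.

For the last assertion of the Lemma, Eq.~(\ref{fields}) would hold for $\Phi$
by the same argument. Cut also the remaining bonds at $u$, and let $m_u$ be
the mean of $S_u$. By (a), the derivative then equals
$m_+\cdot(m_u\times m_-)$ or $m_{uz}$. Neither vanishes for all fields. This
proves the Lemma.

Compactness turns the Lemma into two estimates. For each $r$ and $\theta>0$
there are $C<\infty$ and $c>0$ such that, for all potentials,
\begin{gather}
|\Delta'(U_\kappa;b_0)|^2\le\theta
+C\int|\Delta'(U_{\kappa'};\pi)|^2\,dP(\kappa'),\label{est1}\\
\int|\Phi'(U_{\kappa'};\pi)|^2\,dP(\kappa')\ge c .\label{est2}
\end{gather}
In (\ref{est1}), $\kappa$ vanishes on ${\cal C}_r$ and lies in the support of
$P$ elsewhere. If either estimate failed, a subsequential limit of potentials
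would make the integral zero. By analyticity the integrand would vanish for
all $\kappa'$, in contradiction with the Lemma.

We now prove (i). Let $f$ be $\chi$ or $z$, let $\pi$ be the corresponding
probe, and put $\gamma=q_f(x')-q_f(x)$. Take the cells $A_1,A_2$ given by the
intervals of half-width $\eta$ about $R(x')$ and $R(x)$. Choose
$\eta\le\epsilon/12$ so small that the intervals are disjoint. Divide both
cells at $t=R(x')+\eta$ if $\zeta((t,1])>0$, and leave them undivided
otherwise.

By ultrametricity, replicas from different blocks of $A_1\cup A_2$ have
$R\in[R(x)-\eta,t]$. Their overlap $q_f$ thus lies in an interval of length at
most $\gamma+6\eta$. For undivided cells the same is true within a block.
Expand $|\rho_1(f_i)-\rho_2(f_i)|^2$ over pairs of blocks and use
Eq.~(\ref{local}). The coefficients sum to zero, so we may subtract the
midpoint of this interval from every overlap. Their absolute values sum to
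four, and the diagonal coefficients sum to at most $2/k$. For every site $i$
we get
\begin{equation}
\E|\rho_1(f_i)-\rho_2(f_i)|^2\le2\gamma+12\eta+4/k .
\label{upper}
\end{equation}
The last term is absent for undivided cells.

For the bond variable, Eq.~(\ref{local}) gives
\[
\E\,b_0(\sigma^1)\cdot[\rho_1(b_0)-\rho_2(b_0)]\ge\epsilon-6\eta\ge\epsilon/2 .
\]
Hence $\Theta=|\rho_1(b_0)-\rho_2(b_0)|^2$ satisfies
$\E\Theta\ge\epsilon^2/4$ and $0\le\Theta\le4$.

Estimate (\ref{est1}) requires the bonds ${\cal C}_r$ to be cut, which never
happens in the model. We show that cutting them far enough from the origin
hardly changes $\E\Theta$. Let $G_r(\kappa)$ be the right side of
Eq.~(\ref{key}) for ${\cal C}={\cal C}_r$ and the observable $b_0$. It is a
version of $\E[\Theta\mid K_{{\cal C}_r}=\kappa]$. The sets
${\cal C}_2,{\cal C}_4,\dots$ are disjoint, so Bessel's inequality gives
\[
\sum_{j=1}^M{\rm Var}_P\,G_{2j}\le{\rm Var}\,\Theta\le4 .
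\]

Fix a real ball containing $0$ and the support of $P$. Each $G_r$ continues
holomorphically to a fixed complex neighborhood of this ball, with a bound
independent of $r$, $k$ and the state. For the derivative of $\Delta$, this
follows from (b) and Cauchy's estimates, the squared norm being continued as a
sum of squares. For $\omega_\kappa$, it holds because $W_\kappa$ stays in a
sector about the positive axis.

By Montel's theorem and the identity theorem, there is $v(\epsilon)>0$ such
that every function with these bounds and with ${\rm Var}_PG\le v$ obeys
$|G(0)-\int G\,dP|\le\epsilon^2/8$. Choose $M\ge4/v$. Then some $r\le2M$ has
$G_r(0)\ge\epsilon^2/8$.

Insert (\ref{est1}), with $\theta=\epsilon^2/16$, into the definition of
$G_r(0)$. To bound the integral, use Eq.~(\ref{key}) with ${\cal C}$ equal to
all bonds touching $\Lambda_r$, together with the bounds on $\omega_\kappa$.
This yields
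\[
\frac{\epsilon^2}{16}\le C'\,\E|\rho_1(\pi)-\rho_2(\pi)|^2
\le3C'\Big(2\gamma+12\eta+\frac4k\Big),
\]
where the last step is (\ref{upper}). Since $r\le2M$, the constant $C'$
depends only on $\epsilon$ and the parameters of the model. For divided cells
let $k\to\infty$, and then let $\eta\to0$. We obtain
$\gamma\ge\epsilon^2/(96C')$, which is (i).

To prove (ii), suppose that $q_b$ is constant on $(x_0,1)$ while $q_f$ is not.
Choose $x_0<x_1<x_2<x_3<1$ and $t$ with $q_f(x_2)<L_f(t)<q_f(x_3)$. Take the
undivided cells of $I_1=(t,1]$ and $I_2=[R(x_1),t]$. By Eq.~(\ref{local}) and
the monotonicity of $L_f$,
\begin{equation}
\E\,f_0(\sigma^1)\cdot[\rho_1(f_0)-\rho_2(f_0)]>0 .
\label{differ}
\end{equation}

All pairs of replicas in these cells have the same bond overlap. The expansion
used for (\ref{upper}) therefore gives $\rho_1(b_i)=\rho_2(b_i)$ almost surely
for all $i$. Take $\Lambda=\{0\}$. By Eq.~(\ref{key}) and analyticity,
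$\Delta(U_\kappa)$ is almost surely independent of $\kappa$. Since $k=1$, we
have $\Phi_j(U)=\log\nu_j(Z[U])$ for positive measures $\nu_1,\nu_2$ on the
six neighboring spins. So some combination $\nu_1-c\nu_2$, with $c>0$,
annihilates every $Z[U_\kappa]$.

Put $\beta\kappa_{0j}=s_jv_j\otimes v_j$ and expand in the $s_j$. Up to
factorials, the coefficient of $\prod_js_j^{n_j}$ in $Z[U_\kappa]$ is
\[
\Big[\int e^{h_0\cdot S}\prod_j(v_j\cdot S)^{n_j}dS\Big]
\prod_j(v_j\cdot S_j)^{n_j}.
\]
The bracket is a polynomial in the $v_j$. It is nonzero when all $v_j=e_3$,
because $H\ne0$. Hence $\nu_1-c\nu_2$ annihilates the second factor for a
dense set of $v_j$, and so annihilates all polynomials. Thus $\nu_1=c\nu_2$
and $\Delta$ is constant. This gives $\rho_1(f_0)=\rho_2(f_0)$, contradicting
(\ref{differ}).

For (iii), let $R_*$ be the minimum of the support of $\zeta$. Take the cell
of $[R_*,R_*+\eta]$, divided at $R_*+\eta$ when this is possible. The same
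expansion gives
\[
\E|\rho(f_u)|^2\le L_f(R_*)+3\eta+2/k ,
\]
again without the last term for an undivided cell. By Eqs.~(\ref{key}) and
(\ref{est2}) with $r=2$, the left side is at least a positive constant
independent of $k$, $\eta$ and the state. Letting $k\to\infty$ and $\eta\to0$
proves (iii).

For (iv), count the strengths $H_i$, $i\in\Lambda$, among the couplings. All
the arguments above apply, since analyticity now extends to every real $H_i$.
In the Lemma we may give the eight surrounding sites the field $H$, because
they are decoupled once ${\cal C}_r$ is cut. After the bonds at the origin
have been cut, $\Delta$ is independent of $H_0$ as well. The Lemma and
(\ref{est1}) therefore hold with $z_0$ in place of $b_0$. The proof of (i),
with the chiral probe, then gives the remaining assertion. This completes the
proof of the Theorem.

Three limitations remain. We have not shown that RSB occurs in 3D. The
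perturbation (\ref{pert}) may in principle select states different from those
of the unperturbed model. Finally, we have not proved the converse of (i)
below the uppermost level. For a strictly uniform field, an additional level
in the spin or the chirality that leaves the bond overlap unchanged is not
excluded.

In summary, in every Parisi state of the weakly anisotropic 3D Heisenberg SG
in a field, RSB appears in the chirality, the spin and the bonds together.
Every level resolved by the bonds is resolved by both the chirality and the
spin. A one-step chiral distribution thus implies exactly one-step RSB of the
bond overlap, and also of the spin overlap if the field strength is
inhomogeneous, however slightly. Its second peak cannot lie at zero.

\end{document}
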